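# Fixed-domain Posterior Limits for Spatial Gaussian Process Models with Nugget and Arbitrary Covariance Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Sun and Zhu obtained fixed-domain posterior contraction rates for the microergodic parameter $\theta$ and the nugget $\tau$ of a spatial Gaussian process, using exponentially consistent tests and light prior tails. We prove a Bernstein–von Mises theorem for $(\theta,\tau)$ that needs neither. It allows every dense design and any family of continuous covariance functions, which may be nonstationary and infinite dimensional. It requires that $\theta$ be determined by the sample path, that the true law of the path be absolutely continuous with respect to its prior law, and that the prior density of $(\theta,\tau)$ obey a simple bound. The limiting variance is the inverse Fisher information of the model with known covariance function, and posterior prediction agrees asymptotically with kriging under the true parameters. For independent priors the last two conditions are sharp: if either fails, an arbitrarily small change of the prior makes the posterior inconsistent. For Matérn-type covariance functions under stratified sampling, the rates are exactly $n^{-d/(4\nu+2d)}$ and $n^{-1/2}$.

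## 1 Introduction

Spatial data are commonly modeled as the sum of a trend, a Gaussian process and measurement error:
$$
Y_i=\mu(s_i)+\sqrt\tau\,\varepsilon_i,\qquad \mu(s)=f(s)^T\beta+\sqrt\theta\,Z(s),\qquad s\in[0,1]^d. \tag{1}
$$
Here $f=(f_1,\dots,f_p)^T$ is known, $Z\sim\mathrm{GP}(0,K_\alpha)$, and $\varepsilon\sim N(0,I_n)$ is independent of $Z$. We write $S_n=(s_1,\dots,s_n)$ for the sites, $Y_n$ for the data vector and $F_n$ for the $n\times p$ regression matrix. The standard example of $K_\alpha$ is the Matérn covariance function, with spectral density
$$
c_\nu(\alpha^2+\|\omega\|^2)^{-\nu-d/2}. \tag{2}
$$
Under fixed-domain asymptotics the sites fill $[0,1]^d$. For (2) with $d\le3$, all values of $\alpha$ give equivalent Gaussian measures (Zhang, 2004). Thus the microergodic parameter $\theta$ and the nugget $\tau$ can be learned, while $\alpha$ cannot.

Li, Sun and Zhu (2024) gave the first posterior contraction rates for (1). Their general Theorem 2 assumes spectral conditions on $K_\alpha$, estimators with exponential tails uniformly over a sieve, and polynomially small prior mass outside the sieve. Their Theorem 4 verifies these conditions for (2), with a stratified design and smooth $f$. The resulting rates are $n^{-d/(8\nu+2d)+\varrho}\log n$ for $\theta$, where $\varrho>0$ depends on the prior, and $n^{-1/2}\log n$ for $\tau$. They leave open the optimal rate, the limiting posterior, nonparametric and nonstationary classes of covariance functions, and the efficiency of Bayesian prediction.

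Much is now known for parametric stationary models. Chen, Simpson and Ying (2000) and Tang, Zhang and Banerjee (2021) found the rate $n^{-d/(4\nu+2d)}$ for maximum likelihood on grids, the latter under an eigenvalue assumption. Li (2022) proved posterior normality of $\theta$ without a nugget. The closest work is Castruccio (2026), which proves efficiency of maximum likelihood and asymptotic normality of the posterior, with or without a nugget, and reports concurrent minimax rates for the Matérn model by Qaqish and coauthors. That theory concerns stationary fields whose spectral density has a power-law expansion. It restricts nuisance parameters to a closed bounded set, and its conditions include a design without large gaps and a likelihood without distant near-maximizers.

These approaches separate the truth uniformly from distant parameter values. Such separation is impossible over a whole equivalence class of covariance functions, because on any finite design some member of the class reproduces the true covariance matrix with a wrong $\theta$. Our main contribution is a theory that does not need it.

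First, we prove a Bernstein–von Mises theorem for $(\theta,\tau)$ with no spectral, smoothness, compactness or entropy condition on the family $\{K_\alpha\}$, and no tail condition on the prior of $\alpha$. The design only has to become dense. We also obtain the limiting posterior of $(\alpha,\beta)$ and the efficiency of Bayesian prediction.

Second, for independent priors we prove a converse. Our conditions characterize when posterior consistency survives small changes in the prior of the covariance function.

The proof integrates the error of a test over $(\theta,\tau)$ while holding the path $Z$ fixed. Because $\theta$ and $\tau$ are scale parameters, this integral has the same order as the posterior denominator, whatever the path. Prior-averaged testing errors are used by Kleijn (2021), among others; the new point is the bound uniform in the path. Our test statistic is the MINQUE of Rao (1971); compare Sabel and Schmidt-Hieber (2014). Our use of absolute continuity is in the spirit of Blackwell and Dubins (1962) and Stein (1999, Chapter 4).

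Section 2 contains the general theory, Section 3 the explicit rates, and Section 4 a discussion. All proofs are in the Supplementary Material below.

## 2 General Theory for Fixed-Domain Posterior Limits

### 2.1 Assumptions and Examples

Under the true measure $P_0$, the data follow (1) with parameters $\theta_0>0$, $\tau_0>0$, $\beta_0$ and with $Z\sim G=\mathrm{GP}(0,K_0)$. The parameter $\alpha$ ranges over a standard Borel space. The functions $K_0$ and $K_\alpha$ are continuous covariance functions on $[0,1]^d\times[0,1]^d$, and $K_\alpha(s,s')$ is measurable in $\alpha$. The family need not contain $K_0$.

The prior $\Pi$ does not depend on $n$. We denote its $\alpha$-marginal by $\Lambda$, so the prior law of $Z$ is
$$
Q=\int\mathrm{GP}(0,K_\alpha)\,\Lambda(d\alpha).
$$
Paths are identified with their restrictions to a countable set $\mathcal T$ containing the rational points, all sites and all prediction locations. A *contrast* is a finite linear combination of values of a path that vanishes on $f_1,\dots,f_p$. Let $\tilde G$ and $\tilde Q$ be the restrictions of $G$ and $Q$ to the $\sigma$-field generated by the contrasts.

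**Assumption 1.** $\sup_{s}\min_i\|s-s_i\|\to0$. The functions $f_1,\dots,f_p$ are continuous and linearly independent.

The designs need not be nested, and sites may cluster or repeat. The case $p=0$ is allowed.

**Assumption 2.** There is a measurable function $\vartheta$ such that, for Lebesgue almost every $(\theta,\beta)$, we have $\vartheta(f^T\beta+\sqrt\theta Z)=\theta$ almost surely under $Q$ and under $G$.

**Assumption 3.** $\tilde G\ll\tilde Q$.

Assumption 2 says that $\theta$ is microergodic. It corresponds to the identifiability condition of Doob (1949), whose theorem gives consistency at prior-almost every parameter and no rate. Assumption 3 says that the prior does not rule out the true path.

Call two covariance functions *equivalent* if their Gaussian measures are mutually absolutely continuous. Call them *comparable* if the variances they assign to contrasts agree up to a bounded factor.

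**Proposition 1.** *Suppose that $K_0$ and the $K_\alpha$ have infinite rank and fall into countably many equivalence classes, no two of which are comparable. Then Assumption 2 holds for every $\Lambda$, and Assumption 3 holds if $\Lambda$ charges the class of $K_0$. If there is only one class, both hold for every $\Lambda$.*

**Example 1.** For $d\le3$ and fixed $\nu$, the Matérn family lies in one class. The same holds for the tapered Matérn, generalized Wendland and confluent hypergeometric families, under the shape restrictions for equivalence in Kaufman et al. (2008), Bevilacqua et al. (2019) and Ma and Bhadra (2023). These are the four examples of Li, Sun and Zhu (2024).

**Example 2.** In any dimension, let $\varphi_0$ be a Matérn spectral density. The spectral densities $\varphi\asymp\varphi_0$ with $\int(\varphi/\varphi_0-1)^2d\omega<\infty$ lie in one class (Skorokhod and Yadrenko, 1973). Any nonparametric prior on them is allowed.

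**Example 3.** Let $K_0$ be any continuous covariance function of infinite rank, such as a fractional Brownian, separable or squared exponential one. Add to $K_0$ the covariance of an arbitrary centered Gaussian element of its reproducing kernel Hilbert space. By the Cameron–Martin theorem, all these covariance functions lie in one class.

**Example 4.** Matérn covariance functions with different $\nu$ are not comparable. Indeed, some normalized combination of $p+1$ high-order differences at lag $\delta$, taken at separated locations, is a contrast, and its variance has order $\delta^{2\nu}$. For $d\le3$ the smoothness may therefore be unknown, with any discrete prior that charges its true value.

**Assumption 4.** Given $\alpha$, the prior of $(\theta,\tau,\beta)$ has a density $\pi(\theta,\tau,\beta\mid\alpha)$. It is continuous and positive on the product of $\mathbb R^p$ and a fixed neighborhood of $(\theta_0,\tau_0)$. Moreover,
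$$
\pi(\theta,\tau,\beta\mid\alpha)\le g_\alpha(\theta)\,q(\tau),
$$
where $q$ is integrable and is bounded on $(0,2\tau_0]$, and
$$
H(\alpha)=\sup_\theta\theta g_\alpha(\theta)+\int_0^\infty g_\alpha(\theta)\,d\theta
$$
is $\Lambda$-integrable.

Independent inverse gamma priors on $\theta,\tau$ and a normal prior on $\beta$ satisfy Assumption 4 for all hyperparameters and all $\Lambda$. This includes the shape parameters $0.1$ in the experiments of Li, Sun and Zhu (2024), which their theory does not cover. In the Matérn model the inverse gamma prior may instead be placed on $\sigma^2=\theta\alpha^{-2\nu}$, since rescaling $\theta$ does not change $H$.

### 2.2 Main Results

Let $r=n-p$. For large $n$, choose an $n\times r$ matrix $U_n$ with orthonormal columns such that $U_n^TF_n=0$ and $U_n^TK_0(S_n)U_n=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$, with $\lambda_1\ge\dots\ge\lambda_r$. Put
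$$
w_j=\frac{\theta_0\lambda_j}{\theta_0\lambda_j+\tau_0},\qquad 
\bar w=\frac1r\sum_jw_j,\qquad 
V_n=\sum_j(w_j-\bar w)^2,\qquad 
\xi_j(y)=\frac{(U_n^Ty)_j}{\sqrt{\theta_0\lambda_j+\tau_0}}.
$$
Write $u=(\theta/\theta_0,\tau/\tau_0)^T$, $u_0=(1,1)^T$ and $x_j=(w_j,1-w_j)^T$. Define
$$
J_n=\frac12\sum_jx_jx_j^T,\qquad \hat u_n=(2J_n)^{-1}\sum_jx_j\,\xi_j(Y_n)^2 .
$$
The matrix $J_n$ is the Fisher information about $u$ in $U_n^TY_n$ when $K_0$ is known. The formulas of simple linear regression give $\det J_n=rV_n/4$ and
$$
J_n^{-1}=\frac2r\begin{pmatrix}1&1\\1&1\end{pmatrix}
+\frac2{V_n}\begin{pmatrix}(1-\bar w)^2&-\bar w(1-\bar w)\\-\bar w(1-\bar w)&\bar w^2\end{pmatrix}. \tag{3}
$$
Let $\mathcal K_{n,u}$ be the posterior law of the surface $\mu$ when $K_0$ and $u$ are given and $\beta$ has a flat prior. This is the Gaussian law of universal kriging.

**Theorem 1 (General Fixed-domain Bernstein–von Mises Theorem).** *Suppose that Assumptions 1–4 hold. Then $V_n\to\infty$, $\bar w\to0$, and $J_n^{1/2}(\hat u_n-u_0)\Rightarrow N(0,I_2)$. Moreover, in $P_0$-probability,*
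$$
\big\|\Pi(du,d\mu\mid Y_n)-N(\hat u_n,J_n^{-1})(du)\,\mathcal K_{n,u}(d\mu)\big\|_{TV}\to0 .
$$
*In particular, for every $M_n\to\infty$,*
$$
\Pi\Big(|\theta/\theta_0-1|<M_nV_n^{-1/2},\ \ |\tau/\tau_0-1|<M_n\big(n^{-1/2}+\bar wV_n^{-1/2}\big)\ \Big|\ Y_n\Big)\to1
$$
*in $P_0$-probability.*

Equal-tailed credible intervals for $\theta$ and $\tau$ therefore have asymptotically exact coverage. The rates and variances cannot be improved even when $K_0$ and $\beta_0$ are known. That model is locally asymptotically normal by (S.3) with $p=0$, and by eigenvalue interlacing its information differs from $J_n$ by $O(1)$. The local asymptotic minimax bound (Le Cam and Yang, 2000) then applies.

**Theorem 2 (Prediction and Nuisance Parameters).** *Under Assumptions 1–4, the following hold in $P_0$-probability.*

*(i) Let $s_n^*$ be any sequence of locations. Let $m_0$ be the best linear unbiased predictor of $\mu(s_n^*)$ under the true covariance parameters, and $\sigma_0^2$ its mean squared error. The total variation distance between the posterior of $\mu(s_n^*)$ and $N(m_0,\sigma_0^2)$ tends to zero.*

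*(ii) Let $\psi(\alpha,\beta)$ be bounded, measurable, and continuous in $\beta$. Its posterior mean converges to its posterior mean given $(\theta_0,\tau_0)$ and the entire true surface, written out in (S.11).*

The next theorem shows that Assumptions 3 and 4 are sharp. Its proof uses a construction in the style of Freedman (1963). For $0<\epsilon<1$, call $(1-\epsilon)\Lambda+\epsilon\Lambda'$ an *admissible $\epsilon$-perturbation* if $\Lambda'$ is a prior on continuous covariance functions and Assumption 2 continues to hold.

**Theorem 3 (Necessary and Sufficient Conditions).** *Suppose that Assumptions 1 and 2 hold, that the sites in each $S_n$ are distinct, and that $K_0$ and all $K_\alpha$ are strictly positive definite. Let $\theta,\tau,\beta,\alpha$ be independent under the prior. Let the first three have continuous positive densities $\pi_1,\pi_2,\pi_3$, with $\pi_3$ bounded. Consider the conditions*
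$$
\text{(a) }\sup_\theta\theta\pi_1(\theta)<\infty,\qquad
\text{(b) }\limsup_{\tau\to0}\pi_2(\tau)<\infty,\qquad
\text{(c) }\tilde G\ll\tilde Q .
$$
*(i) If all three hold, the conclusions of Theorems 1 and 2 hold for every admissible perturbation.*

*(ii) If any one fails, then for every $\epsilon$ some admissible $\epsilon$-perturbation has an inconsistent posterior. Along a subsequence, the posterior mass of*
$$
\mathcal U=\{|\theta/\theta_0-1|<1/2,\ |\tau/\tau_0-1|<1/2\}
$$
*tends to zero in probability on an event of positive probability. If (a) or (b) fails, this event can be taken to have probability one, with $\Lambda'$ carried by covariance functions equivalent to $K_0$.*

For example, a half-Cauchy prior on $\sqrt\tau$ violates (b). It is therefore inconsistent in combination with some prior on the equivalence class of $K_0$.

## 3 Explicit Posterior Contraction Rates for Matérn-Type Covariance Functions

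We use the stratified design of Li, Sun and Zhu (2024).

**Assumption 5.** $n=m^d$, and each of the $m^d$ grid cubes of side $1/m$ contains one site, at an arbitrary position.

Put $N_n=n^{d/(2\nu+d)}$.

**Theorem 4 (Exact Rates).** *Suppose that Assumptions 1–5 hold and that $K_0$ is comparable to a Matérn covariance function of smoothness $\nu$. Then $V_n\asymp N_n$, and the posterior of*
$$
\Big(\sqrt{V_n/2}\,(\theta/\theta_0-\hat u_{n,1}),\ \sqrt{n/2}\,(\tau/\tau_0-\hat u_{n,2})\Big)
$$
*converges to $N(0,I_2)$ in total variation, in $P_0$-probability. The contraction rates are exactly $n^{-d/(4\nu+2d)}$ for $\theta$ and $n^{-1/2}$ for $\tau$.*

This covers Examples 1, 2 and 4. For $d=2$ and $\nu=1/2$, the rate $n^{-1/4+\varrho}\log n$ of Li, Sun and Zhu becomes $n^{-1/3}$. The exponent is the one known for parametric models. What is new is that it persists, together with the efficient variance, under arbitrary priors on infinite dimensional classes.

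For $d\ge4$ the Matérn range is microergodic, so a continuous prior on it violates Assumption 3. We treat this case by a separate argument.

**Theorem 5 (Matérn in Every Dimension).** *Let $K_\alpha$ be given by (2), let $K_0=K_{\alpha_0}$, let $f$ be bounded, and suppose that Assumption 5 holds. Suppose that the prior has a density bounded away from zero near $(\theta_0,\alpha_0,\tau_0,\beta_0)$, and that $\Pi(\alpha>n^\rho)=O(n^{-p-5})$ for some $\rho<1/(2\nu+d)$. Then there is a constant $C$ such that, $P_0$-almost surely,*
$$
\Pi\Big(|\theta/\theta_0-1|\le Cn^{-\frac d{4\nu+2d}}\sqrt{\log n},\ \ |\tau/\tau_0-1|\le Cn^{-\frac12}\sqrt{\log n}\ \Big|\ Y_n\Big)\to1 .
$$

The hypotheses of Theorem 4 of Li, Sun and Zhu (2024) imply these. Both of their rates are thus improved in every dimension, with the same mode of convergence.

## 4 Discussion

The proofs of Theorems 1 and 2 use little about the domain or the prior law of $Z$. The cube can be replaced by any compact metric space without isolated points, such as a sphere. Given $\alpha$, the process $Z$ need only be mean square continuous, and need not be Gaussian.

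Two limitations remain. First, Theorems 1, 2 and 4 hold in probability at each fixed truth, and we claim no uniformity in $K_0$. Second, Assumption 3 excludes continuous priors on further microergodic parameters, such as the smoothness. Theorem 3 shows that a general result in that setting must restrict the family or the prior. Theorem 5 does so for the Matérn range, at the cost of a factor $\sqrt{\log n}$, and Castruccio (2026) treats such parameters in stationary power-law models. We do not address infinite dimensional microergodic parameters, such as a spatially varying $\theta$.

---

# Supplementary Material

The letters $c,C$ denote positive constants that may change between occurrences. In Sections S1–S4 we divide the data by $\sqrt{\tau_0}$ and multiply all covariance functions by $\theta_0/\tau_0$. Thus $\theta_0=\tau_0=1$ and $u=(\theta,\tau)^T$. The true path is denoted by $Z^0$.

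## S1 Proof of Theorem 1

### S1.1 A Representation of the Posterior

Enumerate $\mathcal T=\{t_1,t_2,\dots\}$ so that $f(t_1),\dots,f(t_p)$ are linearly independent. Give $\mathbb R^{\mathcal T}$ the complete separable metric
$$
\operatorname{dist}(z,z')=\sum_l2^{-l}\min\{1,|z(t_l)-z'(t_l)|\}.
$$
For a path $z$, let $b(z)\in\mathbb R^p$ be such that $\tilde z=z-f^Tb(z)$ vanishes at $t_1,\dots,t_p$. The contrasts generate the same $\sigma$-field as $\tilde z$, so we regard $\tilde G$ and $\tilde Q$ as laws of $\tilde Z$. Write $z_n=(z(s_1),\dots,z(s_n))^T$.

Let $\mathbb Q$ be the prior law of $(\alpha,Z,\varepsilon)$. Let $\mathbb G$ be the law of $(Z,\varepsilon)$ with $Z\sim G$.

By Assumption 1, there are radii $\delta_n\to0$ such that the number of sites within $\delta_n$ of $s$ tends to infinity uniformly in $s$. For $y\in\mathbb R^n$, let $\bar y(s)$ be the average of $y$ over these sites, and define $\bar f$ in the same way. For large $n$, let $b_n(y)$ be such that
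$$
\Psi_ny=\bar y-\bar f^Tb_n(y)
$$
vanishes at $t_1,\dots,t_p$. These maps are linear, with $b_n(F_n\beta)=\beta$ and $\Psi_nF_n=0$. In particular, $\Psi_ny$ is a function of $\xi(y)$. Continuity of $f$ and mean square continuity of $Z$ give
$$
b_n(Z_n)\to b(Z),\qquad \Psi_nZ_n\to\tilde Z,\qquad b_n(\varepsilon)\to0,\qquad\Psi_n\varepsilon\to0. \tag{S.1}
$$
The convergence is coordinatewise in $L^2$, both under $\mathbb G$ and given each $\alpha$. Hence it holds in probability under $\mathbb G$ and $\mathbb Q$.

Put $W_u=\sqrt\theta Z_n+\sqrt\tau\varepsilon$. Then
$$
\xi_j(W_u)=\sqrt\theta\,a_j+\sqrt{\tau(1-w_j)}\,e_j,
$$
where $e=U_n^T\varepsilon$ is standard normal and $a=\xi(Z_n)$ depends only on $\tilde Z$. We use the following notation:

- $P_u(\cdot\mid\tilde z)$ is the law of $\xi(W_u)$ given $\tilde Z=\tilde z$, and $\phi_u(\cdot\mid\tilde z)$ is its density;
- $p_u$ is the density of $\xi(W_u)$ under $\mathbb G$, which has independent $N(0,x_j^Tu)$ coordinates;
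- $\kappa_u(d\varepsilon\mid\xi,\tilde z)$ is the Gaussian conditional law of $\varepsilon$ given $\xi(W_u)=\xi$ and $\tilde Z=\tilde z$.

The data correspond linearly and bijectively to $\xi=\xi(Y_n)$ and $B_n=b_n(Y_n)$. The equation $Y_n=F_n\beta+W_u$ is equivalent to $\xi(W_u)=\xi$ and $\beta=B_n-b_n(W_u)$. The posterior of $(u,\alpha,Z,\varepsilon)$ is therefore proportional to the measure
$$
\mathsf M_n=\frac{\sqrt{\det J_n}}{p_{u_0}(\xi)}\ \pi\{u,B_n-b_n(W_u)\mid\alpha\}\ \phi_u(\xi\mid\tilde z)\ \kappa_u(d\varepsilon\mid\xi,\tilde z)\ \mathbb Q(d\alpha,dz)\,du. \tag{S.2}
$$
Its total mass $|\mathsf M_n|$ is the marginal likelihood times a factor that does not depend on the prior.

Let $\mathsf M_n^0$ be the same measure with $\pi\equiv1$ and with $G(dz)$ in place of $\mathbb Q(d\alpha,dz)$. Under both measures,
$$
\mu=f^T\{B_n-\sqrt\theta\,b_n(\tilde z_n)-\sqrt\tau\,b_n(\varepsilon)\}+\sqrt\theta\,\tilde z
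$$
is the same function of $(u,\tilde z,\varepsilon)$. Put $h=J_n^{1/2}(u-u_0)$. The image of $\mathsf M_n^0$ under $(h,\mu)$ is $(p_u/p_{u_0})(\xi)\,dh\,\mathcal K_{n,u}(d\mu)$.

By the Lebesgue decomposition, there is a $\tilde G$-null set $\mathcal S$ off which $\tilde Q$ has a density $L$ with respect to $\tilde G$. Using a regular conditional distribution, define
$$
\Gamma(b',\tilde z)=L(\tilde z)\,E_{\mathbb Q}\big[\pi\{u_0,b'-b(Z)\mid\alpha\}\mid\tilde Z=\tilde z\big],\qquad 
\Gamma_\infty=\Gamma\big(\beta_0+b(Z^0),\tilde Z^0\big).
$$

### S1.2 Completion of the Proof

Lemma S.1 gives $V_n\to\infty$ and $\bar w\to0$, so $J_n^{-1}\to0$ by (3). Under $P_0$ the $\xi_j$ are independent standard normal. Since $\|x_j\|\le1$, Lyapunov's theorem gives
$$
\Delta_n:=J_n^{1/2}(\hat u_n-u_0)=\tfrac12J_n^{-1/2}\sum_jx_j(\xi_j^2-1)\Rightarrow N(0,I_2).
$$
Put $d_j=x_j^TJ_n^{-1/2}h$. Then $\sum_jd_j^2=2\|h\|^2$, and $\max_j|d_j|\to0$ for bounded $h$. Taylor expansion and Chebyshev's inequality give, uniformly for bounded $h$,
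$$
\log\frac{p_u}{p_{u_0}}(\xi)=\frac12\sum_j\Big\{\frac{d_j\xi_j^2}{1+d_j}-\log(1+d_j)\Big\}=h^T\Delta_n-\frac12\|h\|^2+o_P(1). \tag{S.3}
$$

Lemma S.4 and (S.3) describe $\mathsf M_n$ on $\{\|h\|\le M,\ \tilde z\notin\mathcal S\}$ for every fixed $M$. The description therefore remains valid for some $M=M_n\to\infty$. By Lemma S.3, the remaining mass of $\mathsf M_n$ tends to zero. Since $\Delta_n$ is tight, we obtain
$$
\Big\|\mathsf M_n(dh,d\mu)-\Gamma_\infty\,e^{h^T\Delta_n-\|h\|^2/2}\,dh\ \mathcal K_{n,u}(d\mu)\Big\|_{TV}\to0 \tag{S.4}
$$
in $P_0$-probability.

Assumption 3 gives $L>0$ $\tilde G$-almost surely. Positivity of $\pi$ then gives $\Gamma_\infty>0$ almost surely. Normalizing (S.4) proves the total variation limit, and the contraction statement follows from (3). $\square$

For later use, note that (S.4) and the lemmas below do not use Assumption 3 or the positivity of $\pi$. Nor do they require $\pi$ or $\Lambda$ to have total mass one.

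## S2 Auxiliary Technical Lemmas

**Lemma S.1.** *There is a Borel set $\mathcal E\subset\mathbb R^{\mathcal T}$ with $\tilde Q(\mathcal E)=\tilde G(\mathcal E)=1$ such that $z\in\mathcal E$, $cz\in\mathcal E$ and $c\ge0$ imply $c=1$. Moreover, $\bar w\to0$ and $V_n\to\infty$.*

*Proof.* Let
$$
\mathcal E=\{z:\ \vartheta(f^T\beta+\sqrt\theta z)=\theta\text{ for almost every }(\theta,\beta)\}.
$$
By Fubini's theorem, $Q(\mathcal E)=G(\mathcal E)=1$. The set is invariant under adding $f^Tb$, so $\tilde Z\in\mathcal E$ almost surely as well. If $z,cz\in\mathcal E$ with $c>0$, then $\vartheta(f^T\beta+\sqrt\theta cz)$ equals both $\theta$ and $c^2\theta$ almost everywhere, so $c=1$. Also $0\notin\mathcal E$, because $\vartheta(f^T\beta)$ does not depend on $\theta$.

Let $P$ be the orthogonal projection onto a subspace of codimension at most $k$ in the range of $U_n$. Eigenvalue interlacing and $w_j\le\min(1,\lambda_j)$ give
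$$
\sum_jw_j\le k+\operatorname{tr}\{PK_0(S_n)\}. \tag{S.5}
$$
Given $\delta>0$, split the domain into $k$ cells within which the increments of $Z$ have variance at most $\delta$ under $G$. Let $P$ project off the columns of $F_n$ and the indicators of the cells. The trace in (S.5) is then at most $n\delta$. Hence $\bar w\to0$.

The variables $\tilde Z(t)$ span an infinite dimensional subspace of $L^2(G)$. Otherwise $\tilde Z$ and $2\tilde Z$ would have equivalent laws, and both would lie in $\mathcal E$ almost surely. So for every $k$ there are $k$ points at which $\tilde Z$ has a nonsingular covariance matrix.

The corresponding rows of $\Psi_n$ lie in the range of $U_n$. By (S.1), their Euclidean norms tend to zero, while their Gram matrix with respect to $K_0(S_n)$ has a nonsingular limit. The Courant–Fischer theorem gives $\lambda_k\to\infty$. Thus $w_1,\dots,w_k\to1$, and $\liminf V_n\ge k$. $\square$

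From now on we take $\mathcal S\subset\mathcal E$, and $n$ so large that $\bar w\le1/2$ and $V_n\ge1$. Put
$$
c_j=\frac1r+\frac{(1-\bar w)(w_j-\bar w)}{V_n},\qquad\gamma_j=\sqrt{V_n}\,c_j .
$$
Then $\sum c_jw_j=1$ and $\sum c_j(1-w_j)=0$. Since $V_n/r\le\bar w(1-\bar w)$, we also have $\sum\gamma_j^2=V_n/r+(1-\bar w)^2\le1$. For $R\ge1$, define
$$
A_n=\Big\{\Big|\sum\gamma_j\xi_j^2-\sqrt{V_n}\Big|\le R,\quad\sum\gamma_j^2\xi_j^2\le R,\quad\Big|\sum\xi_j^2-r\Big|\le R\sqrt r\Big\}.
$$
The Chebyshev and Markov inequalities give $P_0(A_n^c)\le5/R$. Finally, put $\bar a=\sum c_ja_j^2$ and
$$
D_1=\sqrt{V_n}\,|\theta\bar a-1|,\qquad D_2=r^{-1/2}\big|\theta\|a\|^2+\tau r(1-\bar w)-r\big| .
$$

**Lemma S.2 (Bounds Uniform in the Path).** *For all large $n$ and every path $z$,*
$$
P_u(A_n\mid\tilde z)\le C_R(1+D_1+D_2)^{-8}\quad\text{if }\tau\le2, \tag{S.6}
$$
$$
\sqrt{rV_n}\int_0^2\!\!\int_0^\infty g_\alpha(\theta)\,P_u(A_n\mid\tilde z)^{1/2}\,d\theta\,d\tau\le C_RH(\alpha), \tag{S.7}
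$$
$$
P_u(A_n\mid\tilde z)\le e^{-cr}\quad\text{if }\tau>2. \tag{S.8}
$$
*Neither the constants nor the threshold for $n$ depend on $z$, $u$ or $g_\alpha$.*

*Proof.* Let $\tau\le2$. Under $P_u(\cdot\mid\tilde z)$, write $\xi=\sqrt\theta a+\eta$, where the $\eta_j$ are independent centered normal variables with variances at most 2. For any $v\in\mathbb R^r$ with $\|v\|\le1$,
$$
\sum v_j(\xi_j^2-E\xi_j^2)=2\sigma N+\sum v_j(\eta_j^2-E\eta_j^2),\qquad\sigma^2=\theta\sum v_j^2a_j^2,
$$
where $N$ is centered normal with variance at most 2. On the event $\{\sum v_j^2\xi_j^2\le2R\}$, the triangle inequality gives
$$
\sigma\le\sqrt{2R}+\Big(\sum v_j^2\eta_j^2\Big)^{1/2}.
$$
So on this event $|\sum v_j(\xi_j^2-E\xi_j^2)|$ is at most
$$
X_v=2|N|\Big\{\sqrt{2R}+\Big(\sum v_j^2\eta_j^2\Big)^{1/2}\Big\}+\Big|\sum v_j(\eta_j^2-E\eta_j^2)\Big| .
$$
The Minkowski, Hölder and Rosenthal inequalities give $EX_v^8\le C_R$.

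On $A_n$ this applies to both $v=\gamma$ and $v'=r^{-1/2}(1,\dots,1)^T$. Since $E\sum\gamma_j\xi_j^2=\sqrt{V_n}\,\theta\bar a$, the event $A_n$ implies $D_1+D_2\le2R+X_\gamma+X_{v'}$. Markov's inequality proves (S.6).

By (S.6), $P_u(A_n\mid\tilde z)^{1/2}\le C_R(1+D_1)^{-2}(1+D_2)^{-2}$. The quantity $D_1$ does not involve $\tau$, and $\int(1+D_2)^{-2}d\tau\le4/\sqrt r$ for every $\theta$.

In the $\theta$-integral, the region $|\theta\bar a-1|\ge1/2$ contributes at most $4V_n^{-1}\int g_\alpha$. On its complement $\bar a>0$, and the substitution $x=\theta\bar a$ bounds the contribution by
$$
\sup_\theta\{\theta g_\alpha(\theta)\}\int_{1/2}^{3/2}\frac{dx}{x(1+\sqrt{V_n}|x-1|)^2}\le\frac4{\sqrt{V_n}}\sup_\theta\theta g_\alpha(\theta).
$$
This proves (S.7).

For $\tau>2$, Anderson's inequality says that shifting a centered Gaussian vector cannot increase the probability of a centered ball. Hence
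$$
P_u(A_n\mid\tilde z)\le P\Big\{2\sum(1-w_j)e_j^2\le r+R\sqrt r\Big\}.
$$
The weighted sum has mean $2r\{1-o(1)\}$, so Bernstein's inequality gives (S.8). $\square$

**Lemma S.3.** *(i) For large $n$, $E_0(1_{A_n}|\mathsf M_n|)\le C_R\int H\,d\Lambda$. The constant and the threshold for $n$ do not depend on $\Lambda$ or on the family $\{K_\alpha\}$.*

*(ii) $\mathsf M_n(\tilde z\notin\mathcal S,\ \|h\|>M_n)\to0$ in $P_0$-probability for every $M_n\to\infty$.*

*(iii) $\mathsf M_n(\tilde z\in\mathcal S)\to0$ in $P_0$-probability.*

*Proof.* Let $A$ be an event determined by $\xi$, and let $\mathcal B$ be a set of values of $(u,\tilde z)$. Bounding $\pi$ by its envelope in (S.2) gives
$$
E_0\{1_A\mathsf M_n(\mathcal B)\}\le\frac{\sqrt{rV_n}}2\int 1_{\mathcal B}\,g_\alpha(\theta)q(\tau)\,P_u(A\mid\tilde z)\,du\ \mathbb Q(d\alpha,dz).
$$
For $A\subset A_n$, let $\iota_n(\tilde z)$ be the supremum of $P_u(A\mid\tilde z)$ over $u$ with $\tau\le2$ and $(u,\tilde z)\in\mathcal B$, with $\sup\emptyset=0$. By (S.7) and (S.8),
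$$
E_0\{1_A\mathsf M_n(\mathcal B)\}\le C_R\,E_{\mathbb Q}\big[H(\alpha)\{\iota_n(\tilde Z)^{1/2}+re^{-cr}\}\big]. \tag{S.9}
$$
This proves (i). For (ii) and (iii), by dominated convergence it suffices to show that $\iota_n\to0$ in $\mathbb Q$-probability, for events $A$ whose $P_0$-probability is arbitrarily close to one.

For (ii), take $A=A_n$. Under $G$ the $a_j$ are independent $N(0,w_j)$, so
$$
X_1=\sqrt{V_n}(\bar a-1),\qquad X_2=r^{-1/2}(\|a\|^2-r\bar w)
$$
have mean zero and variance at most 2. Hence $X=|X_1|+|X_2|$ is tight under $\tilde G$, and so also under the finite measure $L\cdot\tilde G$. Put
$$
h_1'=\sqrt{V_n}(\theta-1),\qquad h_2'=\sqrt r\{\bar w(\theta-1)+(1-\bar w)(\tau-1)\}.
$$
Then $D_i=|h_i'+\theta X_i|$ and $\theta\le1+|h_1'|/\sqrt{V_n}$. Moreover,
$$
2\|h\|^2=V_n(\theta-\tau)^2+h_2'^2,\qquad(1-\bar w)\sqrt{V_n}(\theta-\tau)=h_1'-\sqrt{V_n/r}\,h_2'.
$$
When $X\le\sqrt{V_n}/2$, it follows that
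$$
D_1+D_2\ge|h_1'|/2+|h_2'|-X\ge c\|h\|-X.
$$
Now (S.6) gives $\iota_n\to0$ in probability.

For (iii), fix $\delta>0$ and a compact set $\mathcal C\subset\mathcal E\setminus\mathcal S$ with $\tilde G(\mathcal C)>1-\delta$. By (S.1), $\Psi_nY_n\to\tilde Z^0$ in $P_0$-probability. So there are $\eta_n\to0$ such that
$$
A_n'=\{\operatorname{dist}(\Psi_nY_n,\mathcal C)\le\eta_n\}
$$
eventually has probability at least $1-2\delta$. Take $A=A_n\cap A_n'$.

For each $z\in\mathcal S$ there is $\eta(z)>0$ such that
$$
\operatorname{dist}(cz'+e',\mathcal C)>\eta(z)\quad\text{whenever }c\ge0,\ \operatorname{dist}(z',z)<\eta(z),\ \operatorname{dist}(e',0)<\eta(z).
$$
Otherwise compactness would give $c_kz_k'+e_k'\to x\in\mathcal C$ with $z_k'\to z$ and $e_k'\to0$. A nonzero coordinate of $z$ shows that $c_k$ converges to some $c$, and then $x=cz$. Lemma S.1 forces $x=z$, which is impossible because $\mathcal C\cap\mathcal S=\emptyset$.

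Since $\Psi_nW_u=\sqrt\theta\,\Psi_nZ_n+\sqrt\tau\,\Psi_n\varepsilon$, we conclude that for $\tilde z\in\mathcal S$,
$$
\iota_n(\tilde z)\le1\{\eta_n\ge\eta(\tilde z)\}+1\{\operatorname{dist}(\Psi_nz_n,\tilde z)\ge\eta(\tilde z)\}+P\{\operatorname{dist}(2\Psi_n\varepsilon,0)\ge\eta(\tilde z)\}.
$$
By (S.1), this tends to zero in $\mathbb Q$-probability. $\square$

**Lemma S.4.** *Fix $M$. Regard $\mathsf M_n$ and $\mathsf M_n^0$ as measures in $(u,\tilde z,\varepsilon)$, restricted to $\{\|h\|\le M,\ \tilde z\notin\mathcal S\}$. Then $\|\mathsf M_n-\Gamma_\infty\mathsf M_n^0\|_{TV}\to0$ in $P_0$-probability. Here the envelope condition on $\pi$ is needed only near $u_0$.*

*Proof.* The density of $\mathsf M_n$ with respect to $\mathsf M_n^0$ is $\Gamma_{n,u}(B_n,\tilde z,\varepsilon)$, where
$$
\Gamma_{n,u}(b',\tilde z,\varepsilon)=L(\tilde z)\,E_{\mathbb Q}\big[\pi\{u,b'-b_n(W_u)\mid\alpha\}\mid\tilde Z=\tilde z,\varepsilon\big].
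$$
Let $\|\cdot\|_R$ denote the supremum norm over $\|b'\|\le R$, and let $u_n\to u_0$. By (S.1), $b_n(W_{u_n})\to b(Z)$ in $\mathbb Q$-probability. Near $u_0$, the density $\pi$ is continuous and at most $CH(\alpha)$. Since $L\cdot\tilde G\le\tilde Q$, dominated convergence gives
$$
E_{\mathbb G}\big\|\Gamma_{n,u_n}(\cdot,\tilde Z,\varepsilon)-\Gamma(\cdot,\tilde Z)\big\|_R\to0 .
$$

The map $\tilde z\mapsto\Gamma(\cdot,\tilde z)$ is $\tilde G$-integrable with values in the separable Banach space $C(\{\|b'\|\le R\})$. It is therefore within any given $\delta$, in $L^1(\tilde G)$, of a bounded continuous map $\Gamma'$. Also $\Psi_nW_{u_n}\to\tilde Z$ in $\mathbb G$-probability. As the sequence $u_n$ was arbitrary,
$$
\limsup_n\ \sup_{\|h\|\le M}E_{\mathbb G}\big\|\Gamma_{n,u}(\cdot,\tilde Z,\varepsilon)-\Gamma'(\cdot,\Psi_nW_u)\big\|_R\le\delta. \tag{S.10}
$$

Under $\mathsf M_n^0$ we have $\Psi_nW_u=\Psi_nY_n$. The $P_0$-expectation of the random measure $\mathsf M_n^0$ is $dh\otimes\mathbb G$. Thus (S.10) implies
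$$
\limsup_nE_0\Big[1\{\|B_n\|\le R\}\,\big\|\mathsf M_n-\Gamma'(B_n,\Psi_nY_n)\,\mathsf M_n^0\big\|_{TV}\Big]\le CM^2\delta .
$$

By (S.1), $(B_n,\Psi_nY_n)\to(B_\infty,\tilde Z^0)$ in probability, where $B_\infty=\beta_0+b(Z^0)$. On $\{\|B_\infty\|<R\}$, the limit $\Gamma'(B_\infty,\tilde Z^0)$ differs from $\Gamma_\infty$ by a variable with mean at most $\delta$. The restricted mass of $\mathsf M_n^0$ has mean $CM^2$, so it is tight. Letting $\delta\to0$ and then $R\to\infty$ proves the lemma. $\square$

## S3 Proof of Theorem 2

(i) Under $\mathcal K_{n,u}$, the law of $\mu(s_n^*)$ is $N(m_u,\sigma_u^2)$. Here $m_u$ is the best linear unbiased predictor under $(\theta K_0,\tau)$, and $\sigma_u^2$ is its mean squared error under these parameters.

Suppose that $|\theta-1|,|\tau-1|\le\delta\le1/2$. The mean squared error of every linear unbiased predictor under $u$ is then between $1-\delta$ and $1+\delta$ times its value under $u_0$. Hence $|\sigma_u^2-\sigma_0^2|\le\delta\sigma_0^2$. The error of $m_0$ is orthogonal to $m_u-m_0$ under $P_0$, so
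$$
E_0(m_u-m_0)^2=E_0\{m_u-\mu(s_n^*)\}^2-\sigma_0^2\le\Big(\frac{1+\delta}{1-\delta}-1\Big)\sigma_0^2 .
$$
The expected total variation distance between $N(m_u,\sigma_u^2)$ and $N(m_0,\sigma_0^2)$ is therefore at most $C\sqrt\delta$. If $\sigma_0=0$, the two laws coincide almost surely.

On $\|h\|\le M$ we may let $\delta\to0$. The law $N(\Delta_n,I_2)$ of $h$ has a bounded density, and its mass outside this ball is small in probability for large $M$. The claim now follows from Theorem 1.

(ii) We may assume $0\le\psi\le1$. Apply (S.4) to $\pi\psi$ and to $\pi$, and divide the total masses. The posterior mean of $\psi$ converges to
$$
\frac{E_{\mathbb Q}[\psi(\alpha,\beta')\,\pi(u_0,\beta'\mid\alpha)\mid\tilde Z=\tilde\mu]}{E_{\mathbb Q}[\pi(u_0,\beta'\mid\alpha)\mid\tilde Z=\tilde\mu]},\qquad\beta'=b(\mu)-b(Z), \tag{S.11}
$$
evaluated at the true surface. When $u=u_0$, we have $\tilde\mu=\tilde Z$ and $b(\mu)=\beta+b(Z)$. So (S.11) is Bayes' formula given $u_0$ and $\mu$. $\square$

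## S4 Proof of Theorem 3

Conditions (a) and (b) give Assumption 4 for every prior on $\alpha$, and (c) is preserved by perturbation. This proves (i).

For (ii), let $K$ be a continuous, strictly positive definite covariance function, and let $\Omega$ be a positive definite $n\times n$ matrix. Starting from $\mathrm{GP}(0,K)$, replace the law of $Z_n$ by $N(0,\Omega)$ and keep the conditional law of $Z$ given $Z_n$. The resulting covariance function $K[n,\Omega]$ is continuous and equivalent to $K$.

Take weights $\omega_l\propto2^{-l^2}$ that sum to one. We shall choose $K$, points $(\theta_l,\tau_l)$ with $\tau_l\le1$, and increasing sample sizes $n_l$. Let $\Lambda'$ give mass $\omega_l$ to
$$
K^{(l)}=K\big[n_l,\ \{K_0(S_{n_l})+(1-\tau_l)I\}/\theta_l\big].
$$
At $n=n_l$,
$$
\theta K^{(l)}(S_n)+\tau I=\theta'K_0(S_n)+\tau'I,\qquad\theta'=\theta/\theta_l,\quad\tau'=\tau+(1-\tau_l)\theta'.
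$$
At this sample size, atom $l$ therefore contributes to $|\mathsf M_n|$ exactly $\epsilon\omega_l$ times the corresponding mass in the model with the single covariance function $K_0$ and prior density
$$
\pi^{(l)}(\theta',\tau',\beta)=\theta_l\,\pi_1(\theta_l\theta')\,\pi_2\{\tau'-(1-\tau_l)\theta'\}\,\pi_3(\beta).
$$
Here $\pi_2$ is extended by zero. This auxiliary model does not depend on $n_l$.

In the auxiliary model $\Gamma_\infty=\Xi_l\Gamma^*$, where $\Xi_l=\theta_l\pi_1(\theta_l)\pi_2(\tau_l)$ and the random variable $\Gamma^*>0$ does not depend on $l$. By symmetry, $\int_{\|h\|\le1}e^{h^T\Delta_n-\|h\|^2/2}dh>2$. Lemma S.4 and (S.3) show that, if $n_l$ is large enough,
$$
P_0\big(|\mathsf M_{n_l}|\ge\epsilon\,\omega_l\,\Xi_l\,\Gamma^*\big)\ge1-1/l. \tag{S.12}
$$
Note also that the prior density restricted to $\mathcal U$ satisfies the envelope condition of Assumption 4 with constant $H$.

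**Case 1: (a) or (b) fails.** Take $K=K_0$, so the perturbation is admissible. Choose $(\theta_l,\tau_l)$ with $\Xi_l\ge l/\omega_l$. Lemma S.3(i) gives $\mathsf M_n(\mathcal U)=O_P(1)$. By (S.12), $\Pi(\mathcal U\mid Y_{n_l})=O_P(1/l)$.

**Case 2: (c) fails.** The event $\mathcal O=\{L(\tilde Z^0)=0\}$ has positive probability. Some set has $\tilde Q$-measure zero and positive $\tilde G$-measure, and this set is null for $\Lambda$-almost every $\alpha$. Two Gaussian measures are either equivalent or singular, by the Feldman–Hájek theorem. So we can take $K=K_\alpha$ such that the law of $\tilde Z$ is singular to $\tilde G$ and is carried by $\mathcal E$. The perturbation is then admissible.

Take $(\theta_l,\tau_l)=(4,1)$, so $\Xi_l$ is constant. Split $\mathsf M_{n_l}(\mathcal U)$ into three parts.

The first part comes from $\Lambda$ and the atoms $1,\dots,l-1$. These atoms add only singular mass. By (S.4), this part tends to zero in probability on $\mathcal O$ as $n_l\to\infty$.

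The second part comes from atom $l$. In the auxiliary model, $\mathcal U$ becomes a relatively compact subset of $(0,\infty)^2$ contained in $\{\theta'\le3/8\}$. The restriction of $\pi^{(l)}$ to this set is bounded and vanishes near $u_0$. By (S.4), this part also tends to zero as $n_l\to\infty$.

Choose $n_l$ inductively so that (S.12) holds, and so that the event that $\mathcal O$ occurs and these two parts together exceed $\omega_l/l$ has probability at most $1/l$.

The third part comes from the later atoms. The bound in Lemma S.3(i) does not depend on them, so this part is $O_P(\sum_{j>l}\omega_j)=o_P(\omega_l)$. Comparison with (S.12) gives $1_{\mathcal O}\,\Pi(\mathcal U\mid Y_{n_l})\to0$ in probability. $\square$

## S5 Proof of Proposition 1

Fix a representative of one class. Under its Gaussian measure the contrasts span an infinite dimensional space. Gram–Schmidt orthogonalization gives contrasts $\zeta_1,\zeta_2,\dots$ that are independent standard normal. By the strong law,
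$$
\vartheta(z)=\limsup_k\frac1k\sum_{j\le k}\zeta_j(z)^2
$$
recovers $\theta$ under this measure, and hence under every equivalent measure.

For two different classes, there are contrasts $\zeta_j'$ with variance 1 under one representative and variance at most $2^{-j}$ under the other. The linear space $\{z:\zeta_j'(z)\to0\}$ contains $f_1,\dots,f_p$. It has probability zero under the first class, by Fatou's lemma, and probability one under the second.

These countably many spaces identify the class from $f^T\beta+\sqrt\theta Z$. Applying the function $\vartheta$ of that class gives Assumption 2. If $\Lambda$ charges the class of $K_0$, then $G\ll Q$, which gives Assumption 3. $\square$

## S6 Proofs of Theorems 4 and 5

### S6.1 Local Polynomial Contrasts

We use vectors that annihilate polynomials locally, as in the quadratic variations of Loh, Sun and Wen (2021). Comparing scales to separate the range from the variance goes back to Anderes (2010).

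Put $\bar\nu=\nu+d/2$ and $m_*=\lfloor n^{1/(2\bar\nu)}\rfloor$. Then $m_*^d\sim N_n$ and $m_*/m\to0$. Fix integers $k_*\ge1$ and $\ell>\bar\nu+k_*$.

For $1\le l\le k_*$, partition the domain into cubes of side $1/(lm_*)$. Let $\mathcal H_l\subset\mathbb R^n$ consist of the vectors that are orthogonal, on each cube, to all polynomials of degree less than $\ell$. For $x\in\mathcal H_l$ and $0\le k\le k_*$, define the quadratic forms
$$
\mathcal F_k(x)=\int|\hat x(\omega)|^2\|\omega\|^{-2\bar\nu-2k}d\omega,\qquad\hat x(\omega)=\sum_ix_ie^{\imath\omega^Ts_i}.
$$

**Lemma S.5.** *Under Assumption 5,*
$$
\mathcal F_k(x)\le Cm_*^{-2k}\|x\|^2\qquad(x\in\mathcal H_l). \tag{S.13}
$$
*There are orthogonal projections $\mathsf P_0,\dots,\mathsf P_{k_*}$ with $\mathsf P_lF_n=0$ and the following properties. The range of $\mathsf P_0$ lies in $\mathcal H_1$ and has dimension $r_0=n-O(N_n)$. For $l\ge1$, the range of $\mathsf P_l$ lies in $\mathcal H_l$ and has dimension $r_l\asymp N_n$. Let $g_{lk}$ be $m_*^{2k}/r_l$ times the trace of $\mathcal F_k$ on the range of $\mathsf P_l$. Then, for constants $e_k>0$,*
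$$
g_{0k}=O(N_n/n),\qquad g_{lk}\to e_k\,l^{-2\bar\nu-2k}\quad(l\ge1). \tag{S.14}
$$

*Proof.* By duality, $\mathcal F_k(x)^{1/2}$ is at most a constant times the supremum of $|\sum x_i\varphi(s_i)|$ over Schwartz functions with Sobolev seminorm $|\varphi|_{H^{\bar\nu+k}(\mathbb R^d)}\le1$.

Let $B$ be a cube of side $\delta=1/(lm_*)$. The Bramble–Hilbert lemma (for fractional orders, Dupont and Scott, 1980), Sobolev embedding and scaling give a polynomial $\varphi_B$ of degree less than $\ell$ with
$$
\sup_B|\varphi-\varphi_B|\le C\delta^{\bar\nu+k-d/2}|\varphi|_{H^{\bar\nu+k}(B)}.
$$
Each cube contains at most $Cn\delta^d$ sites, and the squared seminorms are superadditive over cubes. The Cauchy–Schwarz inequality gives $|\sum x_i\varphi(s_i)|\le C\sqrt n\,\delta^{\bar\nu+k}\|x\|$. This is (S.13).

Let $\mathsf P_0$ project onto the vectors in $\mathcal H_1$ that are orthogonal to $F_n$. Taylor's theorem on each cube gives
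$$
\big\|\mathsf P_0(e^{\imath\omega^Ts_i})_i\big\|^2\le Cn\min\{1,(\|\omega\|/m_*)^{2\ell}\}.
$$
Integrating against $\|\omega\|^{-2\bar\nu-2k}$ bounds the trace of $\mathcal F_k$ by $Cm_*^{d-2k}$. This proves the claim for $g_{0k}$.

Fix a polynomial $\chi$ of unit norm in $L^2[0,1]^d$ that is orthogonal to all polynomials of degree less than $\ell$. For each cube $B$ of side $1/(lm_*)$, rescale $\chi$ to $B$ and evaluate it at the $n_B\sim n(lm_*)^{-d}$ sites there. Project off those polynomials and normalize, to obtain a unit vector $x_B\in\mathcal H_l$ supported in $B$.

The empirical law of the rescaled sites converges weakly to Lebesgue measure, uniformly in $B$. Hence
$$
n_B^{-1}|\hat x_B(lm_*\omega)|^2\to|\hat\chi(\omega)|^2,\qquad\hat\chi(\omega)=\int_{[0,1]^d}\chi(s)e^{\imath\omega^Ts}ds.
$$
By Taylor's theorem, the left side is at most $C\min(1,\|\omega\|^{2\ell})$. Dominated convergence gives, uniformly in $B$,
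$$
m_*^{2k}\mathcal F_k(x_B)\to e_kl^{-2\bar\nu-2k},\qquad e_k=\int|\hat\chi(\omega)|^2\|\omega\|^{-2\bar\nu-2k}d\omega.
$$
Let $\mathsf P_l$ project onto the vectors in the span of the $x_B$ that are orthogonal to $F_n$. This removes at most $p$ dimensions, which by (S.13) changes the trace by $O(m_*^{-2k})$. So (S.14) follows. $\square$

### S6.2 Proof of Theorem 4

Take $k_*=1$. The function $K_0$ is comparable to the Matérn covariance function with $\alpha=1$, and
$$
\|\omega\|^{-2\bar\nu}-\bar\nu\|\omega\|^{-2\bar\nu-2}\le(1+\|\omega\|^2)^{-\bar\nu}\le\|\omega\|^{-2\bar\nu}.
$$
Lemma S.5 gives $\operatorname{tr}\{\mathsf P_0K_0(S_n)\}\le CN_n$. By (S.5), $V_n\le\sum_jw_j\le CN_n$.

The matrix $\mathsf P_1K_0(S_n)\mathsf P_1$ has rank at most $CN_n$, operator norm at most $C$, and trace at least $cN_n$. It therefore has at least $c'N_n$ eigenvalues larger than some $c'>0$. By interlacing, the same is true of $\lambda_1,\dots,\lambda_r$. Since $\bar w\to0$, we get $V_n\ge cN_n$.

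Finally $\bar w=O(N_n/n)$, so (3) gives
$$
(J_n^{-1})_{11}\sim2/V_n,\qquad(J_n^{-1})_{22}\sim2/n,\qquad(J_n^{-1})_{12}=O(1/n)=o\{(nV_n)^{-1/2}\}.
$$
The result follows from Theorem 1. $\square$

### S6.3 Proof of Theorem 5

Choose $k_*$ so that $(n^\rho/m_*)^{2k_*}\le N_n^{-1/2}$ for large $n$. Put $T_l=\|\mathsf P_lY_n\|^2/r_l$ for $0\le l\le k_*$. The law of these statistics does not depend on $\beta$.

For all $y\ge0$, the Taylor polynomial of $(1+y)^{-\bar\nu}$ of degree $k_*-1$ has error at most $Cy^{k_*}$. Apply this in (2) with $y=\alpha^2/\|\omega\|^2$. Uniformly for $\alpha\le n^\rho$,
$$
ET_l=\tau+\sum_{k<k_*}g_{lk}\eta_k+O\big(\theta g_{lk_*}N_n^{-1/2}\big),\qquad\eta_k=c_\nu\binom{-\bar\nu}{k}\theta\Big(\frac\alpha{m_*}\Big)^{2k}.
$$
By (S.13), the covariance matrix of the centered vector $\mathsf P_lY_n$ has norm at most $C(\theta+\tau)$. Bernstein's inequality for Gaussian quadratic forms shows that, with probability at least $1-Cn^{-p-5}$,
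$$
\Big|T_l-\tau-\sum_{k<k_*}g_{lk}\eta_k\Big|\le C(\theta+\tau)\sqrt{\frac{\log n}{r_l}}\qquad(0\le l\le k_*).
$$

Define $\hat\tau$ and $\hat\eta_k$ by the linear equations $T_l=\hat\tau+\sum_{k<k_*}g_{lk}\hat\eta_k$, and put $\hat\theta=\hat\eta_0/c_\nu$. By (S.14), the coefficient matrix converges to a block triangular matrix. Its diagonal blocks are $1$ and a rescaled Vandermonde matrix in the distinct numbers $l^{-2}$, so the inverses stay bounded. This controls every $\hat\eta_k-\eta_k$. The equation for $l=0$, with $g_{0k}=O(N_n/n)$, then controls $\hat\tau-\tau$. We obtain
$$
|\hat\theta-\theta|\le C(\theta+\tau)\sqrt{\frac{\log n}{N_n}},\qquad|\hat\tau-\tau|\le C(\theta+\tau)\sqrt{\frac{\log n}n} \tag{S.15}
$$
with probability at least $1-Cn^{-p-5}$, uniformly over all parameters with $\alpha\le n^\rho$.

Let $A$ be the event that (S.15) holds with $(\theta_0,\tau_0)$. If it also holds with $(\theta,\tau)$, then $\theta+\tau\le2(\theta_0+\tau_0)$ for large $n$. In that case $(\theta,\tau)$ lies in the set $\mathcal B_n$ displayed in Theorem 5, provided that its constant is large enough. So $A$ has probability at most $Cn^{-p-5}$ under every parameter outside $\mathcal B_n$ with $\alpha\le n^\rho$.

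Let $\mathcal L_n$ be the likelihood ratio against the truth. Fubini's theorem and the prior tail condition give
$$
E_0\Big(1_A\int_{\mathcal B_n^c}\mathcal L_n\,d\Pi\Big)\le Cn^{-p-5}. \tag{S.16}
$$

For the denominator we use a polynomial lower bound, following Li, Sun and Zhu (2024). The parameters within $1/n$ of the truth have prior mass at least $cn^{-p-3}$. Let $\Sigma$ be the covariance matrix of $Y_n$ at such a parameter, and $\Sigma_0$ the true one. By (2) and boundedness of $f$,
$$
(1-C/n)\Sigma_0\preceq\Sigma\preceq(1+C/n)\Sigma_0,\qquad\|\Sigma_0^{-1/2}F_n(\beta-\beta_0)\|\le Cn^{-1/2}.
$$
Thus $\log\mathcal L_n\ge-C$ for all these parameters on the event $\|\Sigma_0^{-1/2}(Y_n-F_n\beta_0)\|^2\le2n$. This event has probability at least $1-e^{-cn}$, and on it $\int\mathcal L_n\,d\Pi\ge cn^{-p-3}$.

Combining this with (S.16) gives $E_0\Pi(\mathcal B_n^c\mid Y_n)\le Cn^{-2}$. These bounds are summable, which proves almost sure convergence. $\square$
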